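\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OO}{\mathrm{O}}

\title{\bf Topology of Kinematic Strata\\ for Arbitrary Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Gram matrices of momentum-conserving particles with prescribed masses are stratified by rank and by the signs of their entries. For all masses and all ranks, we find the non-empty strata, their dimensions and their closure relations, and we express the stable homotopy type of every stratum in terms of real Grassmannians. We also obtain a closed formula for the Betti numbers of massless phase space in four dimensions, with its soft and collinear loci removed.
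\end{abstract}

\section{Introduction}

A scattering process for $n$ particles of masses $\mu_1,\ldots,\mu_n\geq 0$ is specified by momenta $p^{(1)},\ldots,p^{(n)}$ in Minkowski space $\R^{1+d}$. With respect to the inner product $x\cdot y=x_0y_0-x_1y_1-\cdots-x_dy_d$, these vectors obey the {\em on-shell conditions} and {\em momentum conservation}:
\begin{equation}\label{eq:kin}
p^{(i)}\cdot p^{(i)}=\mu_i^2\quad\text{for all } i,\qquad\qquad p^{(1)}+\cdots+p^{(n)}=0.
\end{equation}
Their Gram matrix, with entries $s_{ij}=p^{(i)}\cdot p^{(j)}$, is called a {\em Mandelstam matrix}. The matrices of rank $r$ that arise from (\ref{eq:kin}) form the {\em on-shell region} $\cC^\mu_{n,r}$. Prescribing the sign of each entry cuts this region into {\em kinematic strata}.

These strata were introduced by Calvo Cortes, Frost and Sturmfels \cite{CFS}. For massless particles, $\mu=0$, their main theorem on momentum conservation \cite[Theorem 5.1]{CFS} lists the non-empty strata and gives their dimensions. The extension to non-zero masses is posed as a problem in \cite[Section 6]{CFS}. Their general result on topology \cite[Theorem 4.5]{CFS} omits momentum conservation, and it concerns unions of strata over all ranks up to $r$. We extend \cite[Theorem 5.1]{CFS} to all masses, and we determine the stable homotopy type, hence the integral homology, of each individual stratum.

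Section \ref{sec2} contains the classification. Theorem \ref{thm:class} says which strata are non-empty, shows that they are manifolds, and gives their dimensions and closure relations. Physical regions in four dimensions have long been studied. See Byers and Yang \cite{BY} for their defining inequalities, and \cite{NC} for the connectedness of each channel and a decomposition into manifolds of dimensions $3n-10$, $2n-6$, $n-3$ and $0$.

In Section \ref{sec3} we set momentum conservation aside, and we split the strata into Thom spaces over Grassmannians (Theorem \ref{thm:free}). The method of removing one point at a time goes back to Fadell and Neuwirth \cite{FN}. For related splittings of configuration spaces see \cite{DH,Kallel}. In the massless case, Baker, Huh, Kummer and Lorscheid \cite{BHKL} determined the topology when there is no rank condition. For fixed rank, Botvinnik and Suciu \cite[Theorem C]{BS} computed the Euler characteristics.

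Section \ref{sec4} has our main topological result, Theorem \ref{thm:massless}. For massless particles, momentum conservation replaces an explicit number of these Grassmannians by smaller ones. Massive particles are treated in Section \ref{sec5} (Theorem \ref{thm:massive}). We conclude that every stratum of rank $r\geq 4$ is connected, and we count the components for $r=3$.

In Section \ref{sec6} we assemble the massless strata of all ranks up to $r$. Consider, for instance, $p\geq 2$ incoming and $q\geq 2$ outgoing massless particles in $\R^{1+3}$, with $n=p+q$ pairwise non-proportional momenta, up to proper Lorentz transformations. By Corollary \ref{cor:four}, this space has torsion-free homology, and its Poincar\'e polynomial is
$$ \prod_{i=2}^{n-2}(1+it)\;-\;(n-2)!\,t^{n-3}\;+\;(n-3)!\,(p-2)(q-2)\,t^{n-4}. $$

\section{On-Shell Regions}\label{sec2}

From now on, $r=d+1\geq 2$. The map that takes a spanning $n$-tuple in $\R^{1+d}$ to its Gram matrix is a principal $\OO(1,d)$-bundle over the manifold of symmetric matrices with one positive and $d$ negative eigenvalues. We can thus pass freely between matrices and spanning tuples. Let $L\subset \OO(1,d)$ be the subgroup that preserves the direction of time.

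Each on-shell tuple has a {\em label} $(P,\sigma)$. An index $i$ is a {\em loop} if $p^{(i)}=0$. For every other index, $\sigma_i$ is the sign of the time coordinate of $p^{(i)}$, and we identify $\sigma$ with $-\sigma$. The partition $P$ groups the massless non-loops into {\em parts} of proportional vectors. By the reverse Cauchy--Schwarz inequality, $s_{ij}=0$ if $i$ or $j$ is a loop or if both lie in one part, and $s_{ij}$ has sign $\sigma_i\sigma_j$ otherwise. So the label of a spanning tuple carries the same information as the signs of its Gram matrix. For $\mu=0$, labels are the signed matroids of \cite{CFS}.

We write $\cC^\mu_{P,\sigma,r}$ for the stratum of $\cC^\mu_{n,r}$ with a given label, and $\cM^\mu_{P,\sigma,r}$ for the analogous set without momentum conservation. A label determines the following numbers:
\begin{itemize}
\item $l$ counts the loops, $m$ the parts, and $h$ the massive particles;
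\item $m_\pm$ counts the parts in which the sign $\pm$ occurs;
\item $h_\pm$ counts the massive particles of sign $\pm$, and $M_\pm$ is the sum of their masses.
\end{itemize}
A part is {\em positive}, {\em negative} or {\em mixed} according to the signs that occur in it. We choose between $\sigma$ and $-\sigma$ so that
\begin{equation}\label{eq:norm}
M_+\geq M_-,\qquad\text{and}\qquad m_+\geq m_-\ \text{ if }\ M_+=M_-.
\end{equation}
With $\sigma$ fixed, each stratum is a space of spanning tuples modulo $L$.

We write $(P,\sigma)\leq (P',\sigma')$ if each loop of $P'$ is a loop of $P$, if $\sigma$ is the restriction of $\sigma'$ or of $-\sigma'$, and if the partition induced by $P'$ on the massless non-loops of $P$ refines $P$. When $r=2$, we require this induced partition to equal $P$.

\begin{theorem}\label{thm:class}
Fix any masses $\mu$ and any $r\geq 2$. The stratum $\cC^\mu_{P,\sigma,r}$ is non-empty if and only if the following three conditions hold:
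\begin{enumerate}
\item[(a)] $m_-+h_-\geq 2$, and if $M_+=M_-$ then also $m_++h_+\geq 2$;
\item[(b)] either $r<m+h$, or else $r=m$, $h=0$ and all parts are mixed;
\item[(c)] if $r=2$ then $m\leq 2$.
\end{enumerate}
In that case the stratum is a smooth manifold of dimension
\begin{equation}\label{eq:dim}
(m+h)(r-2)+n-l-\binom{r+1}{2}.
\end{equation}
For two non-empty strata, $\cC^\mu_{P,\sigma,r}$ lies in the closure of $\cC^\mu_{P',\sigma',r}$ if $(P,\sigma)\leq(P',\sigma')$, and it is disjoint from that closure otherwise.
\end{theorem}

\begin{proof}
The sufficiency of (a)--(c) will follow from our topological results, in Corollary \ref{cor:comp}. Here we prove everything else.

Take a tuple in the stratum, and let $K$ be the sum of the momenta of sign $+$. Those of sign $-$ add up to $-K$. By the reverse triangle inequality, $\sqrt{K\cdot K}\geq M_\pm$, with equality exactly when all momenta of sign $\pm$ are proportional. If (a) fails, then $\sqrt{K\cdot K}=M_-\leq M_+$, so equality holds for both signs. All momenta are then multiples of $K$, which contradicts $r\geq2$. Next, the momenta lie on at most $m+h$ lines, so $r\leq m+h$. In case of equality these lines are independent, and the momenta on each line add up to zero. This gives (b). Condition (c) holds because $\R^{1+1}$ has only two null lines.

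Consider the following {\em moves}: multiply each massless momentum by its own positive number, and apply to each massive momentum its own element of $L$. Moves preserve masses and labels. Their first-order effects on the sum $\sum_i p^{(i)}$ fill out the subspace
$$ \sum_{\mu_i=0}\R\,p^{(i)}\;+\;\sum_{\mu_i>0}\bigl(p^{(i)}\bigr)^\perp. $$
For a spanning tuple this is all of $\R^{1+d}$. That is clear if $h=0$. If $h\geq1$, then a non-zero vector orthogonal to the subspace would be proportional to every massive momentum. It would be timelike, so all massless momenta would vanish, and the rank would be one.

The spanning on-shell tuples with label $(P,\sigma)$ form a manifold of dimension $hd+m(d-1)+(n-l-h)$. We have just seen that the sum is a submersion on this manifold. Subtracting $r$ and $\dim L=\binom r2$ gives (\ref{eq:dim}).

Suppose that tuples with label $(P',\sigma')$ converge to one with label $(P,\sigma)$. Vanishing and proportionality persist in the limit, as do the signs of vectors with non-zero limit. For $r=2$, the two null lines cannot merge. Hence $(P,\sigma)\leq(P',\sigma')$.

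Conversely, assume this inequality, and take a tuple in $\cC^\mu_{P,\sigma,r}$. Assign distinct null lines to the parts of $P'$, such that a part which meets a part of $P$ gets a line close to the given one. For $r\geq3$ this is possible because null lines form a sphere of positive dimension. For $r=2$ it is possible by (c) for $P'$ and the definition of the order. Shift the massless momenta onto these lines, and give each former loop that is not a loop of $P'$ a small momentum of the required sign. We obtain spanning tuples with label $(P',\sigma')$ arbitrarily close to the given tuple. By the implicit function theorem, a small move restores momentum conservation.
\end{proof}

Rank one was excluded only for convenience. There the stratum is a point if $m=0$ and $M_+=M_->0$, and it is empty otherwise.

\section{Grassmannians and Splittings}\label{sec3}

For a virtual vector bundle $\xi$ on $Y$, we write $Y^\xi$ for its Thom spectrum. Integers stand for trivial bundles, and $Y^0=Y_+$ is $Y$ with a disjoint base point. The symbol $\simeq$ denotes homotopy equivalence, and $\approx$ denotes stable homotopy equivalence. We write $a\,Z$ for a wedge of $a$ copies of $Z$. By the Thom isomorphism, the homology of $Y^\xi$ is that of $Y$, shifted up by the rank of $\xi$, with coefficients twisted by the orientation of $\xi$. Each formula below therefore yields a direct sum decomposition of integral homology. We use one standard device.

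\begin{lemma}\label{lem:split}
Let $D$ be a submanifold of $Y$ that is closed as a subset, with normal bundle $\nu$. If the identity of $Y$ is homotopic to a map into $Y\setminus D$, then, for all $\xi$,
$$ (Y\setminus D)^\xi\;\approx\;Y^\xi\,\vee\,D^{\xi+\nu-1}. $$
\end{lemma}

\begin{proof}
Excision and a tubular neighborhood give a cofiber sequence $(Y\setminus D)^\xi\to Y^\xi\to D^{\xi+\nu}$. By hypothesis its first map has a right inverse up to homotopy, so the sequence splits.
\end{proof}

Let $\cF_{m,h}$ be the space of spanning tuples $(\ell_1,\ldots,\ell_m,u_1,\ldots,u_h)$ in $\R^{1+d}$ modulo $L$. Here the $\ell_a$ are pairwise non-proportional future null vectors, and the $u_i$ are future unit timelike vectors. Choosing one particle from each part shows that $\cM^\mu_{P,\sigma,r}\cong\cF_{m,h}\times\R_{>0}^{\,n-l-m-h}$. On any space of spanning tuples modulo $L$, the representation $\R^{1+d}$ defines a vector bundle $V$ of rank $r$. We set
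$$ c=\begin{cases}1&\text{if } m=0,\\ 2&\text{if } m=1,2,\\ 3&\text{if } m\geq3,\end{cases}\qquad\quad k=r-c,\qquad\quad \gamma=V-c. $$
Let $G_N=\Gr(k,N)$ be the Grassmannian of $k$-planes in $\R^N$. It is empty unless $0\leq k\leq N$. On $G_N$, the letter $\gamma$ denotes the tautological bundle. The mod $2$ Poincar\'e polynomial of $G_N^{j\gamma}$ is the shifted Gaussian binomial coefficient $t^{jk}\binom Nk_t$. Finally, we put
$$ B_m(t)\;=\;\prod_{i=2}^{m-2}(1+it)\;=\;\sum_{j\geq 0}b_j\,t^j. $$
This equals $1$ for $m\leq3$. For $m\geq3$ it is the Poincar\'e polynomial of $M_{0,m}(\CC)$.

\begin{theorem}\label{thm:free}
For every integer $g\geq0$, we have
\begin{equation}\label{eq:free}
\cF_{m,h}^{\,g\gamma}\;\approx\;\bigvee_{j\geq 0}\;b_j\;G_{m+h-c-j}^{\,(g+j)\gamma}.
\end{equation}
In particular, $\cF_{m,h}$ is non-empty if and only if $c\leq r\leq m+h$.
\end{theorem}

\begin{proof}
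If $r<c$ or $m+h<c$ then both sides are trivial. Otherwise, we use $L$ to put the following in a standard position: $u_1$ if $m=0$; $u_1$ and the ray of $\ell_1$ if $m=1$; the vector $\ell_1$ and the ray of $\ell_2$ if $m=2$; the rays of $\ell_1,\ell_2,\ell_3$ if $m\geq3$. These span a Lorentzian subspace of dimension $c$. Their stabilizer is the group $\OO(k)$ of its orthogonal complement $\R^k$, and $\gamma$ is the bundle associated with $\R^k$. Each remaining $u_i$ is given by its component $w_i\in\R^k$ and $c-1$ free real coordinates. We discard these coordinates and the scales of the $\ell_a$. This does not change the homotopy type.

For $m\leq3$, what is left is a real $k\times(m+h-c)$ matrix of rank $k$, modulo $\OO(k)$. Taking the row space is a fiber bundle over $G_{m+h-c}$, whose fiber is the cone of positive definite forms. The tautological bundle pulls back to $\gamma$. This proves (\ref{eq:free}) for $m\leq 3$.

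For $m\geq4$, write the Minkowski form on $\R\times\R^{1+k}\times\R$ as $(x,z,x')\mapsto xx'-|z|^2$. The future null rays are spanned by
\begin{equation}\label{eq:coords}
\ell(\infty)=(0,0,1)\qquad\text{and}\qquad \ell(z)=(1,z,|z|^2),\quad z=(t,v)\in\R\times\R^k.
\end{equation}
Our standard position is $z_1=\infty$, $z_2=(0,0)$, $z_3=(1,0)$. We may thus replace $\cF_{m,h}$ by the space of tuples $(z_4,\ldots,z_m,w_1,\ldots,w_h)$ modulo $\OO(k)$, where $z_2,\ldots,z_m$ are distinct, and the $v_a$ and $w_i$ together span $\R^k$.

Let $Y$ be the larger space in which $z_m$ may equal one of $z_2,\ldots,z_{m-1}$. Regarding $v_m$ as an extra vector $w_{h+1}$, we have $Y=\cF_{m-1,h+1}\times\R$. The added locus $D$ consists of $m-2$ disjoint copies of $\cF_{m-1,h}$, with normal bundle $\gamma+1$. Sliding $t_m$ to $1+\max(t_2,\ldots,t_{m-1})$ deforms $Y$ into $Y\setminus D$. By Lemma \ref{lem:split},
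\begin{equation}\label{eq:recfree}
\cF_{m,h}^{\,g\gamma}\;\approx\;\cF_{m-1,h+1}^{\,g\gamma}\;\vee\;(m-2)\,\cF_{m-1,h}^{\,(g+1)\gamma}.
\end{equation}
Since $B_m=(1+(m-2)t)B_{m-1}$, the formula follows by induction on $m$.
\end{proof}

\section{Massless Particles}\label{sec4}

We now impose momentum conservation, starting with $\mu=0$. The {\em type} of a label is the triple $\tau=(p,q,s)$ that counts its positive, negative and mixed parts, so $m=p+q+s$. We call $\tau$ {\em admissible} if $p+s\geq2$ and $q+s\geq2$. This is condition (a). Write $\cF_m=\cF_{m,0}$ and
$$ X_\tau\;=\;\Bigl\{\,(\ell,\lambda)\in\cF_m\times\R^m\;:\;\lambda_1\ell_1+\cdots+\lambda_m\ell_m=0,\ \text{and $\lambda$ obeys the sign rules}\,\Bigr\}. $$
The {\em sign rules} are $\lambda_a>0$ for a positive part and $\lambda_a<0$ for a negative part. There is no rule for a mixed part.

A point of $\cC^0_{P,\sigma,r}\times\R^m_{>0}$ amounts to a tuple in the stratum together with a future generator $\ell_a$ for the line of each part. Write the momenta as multiples of these generators, and add the coefficients within each part. This identifies the product with $X_\tau\times\R^{n-l-m}$. Hence
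$$ \cC^0_{P,\sigma,r}\;\simeq\;X_\tau. $$
If all parts are mixed then scaling $\lambda$ to zero gives $X_\tau\simeq\cF_m$. This covers the only admissible type with $m\leq2$. So we assume $m\geq3$ and $r\geq 3$, and we have $k=r-3$.

For $e\geq2$ we define integers $a_e$, and from these we define integers $\beta_j$:
\begin{equation}\label{eq:beta}
a_e=\binom{p+s-2}{e-2}\binom{q+s-2}{e-2}\frac{p!\,q!}{(e-s)!},\qquad\quad
\sum_{j\geq 0}\beta_j\,t^j=\sum_{e=3}^m a_e\,t^{m-e}B_e(t).
\end{equation}
Here $a_e=0$ for $e<s$. Thus $a_2$ is $p!\,q!/2$ for $s=0$, it is $p!\,q!$ for $s=1,2$, and it is $0$ for $s\geq3$.

\begin{theorem}\label{thm:massless}
Let $r\geq3$, and let $(P,\sigma)$ have admissible type with $m\geq3$ parts. Then $0\leq\beta_j\leq b_j$ for all $j$, we have $b_{m-3}-\beta_{m-3}=a_2$, and
\begin{equation}\label{eq:main}
\bigl(\cC^0_{P,\sigma,r}\bigr)_+\;\approx\;\bigvee_{j=0}^{m-3}\Bigl(\,\beta_j\;G_{m-3-j}^{\,j\gamma}\;\vee\;(b_j-\beta_j)\;G_{m-4-j}^{\,j\gamma}\,\Bigr).
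\end{equation}
\end{theorem}

One cannot simply forget a particle, since that destroys momentum conservation. Instead we fuse two particles into a single vector $Q$. The constraints on $Q$ turn out to be convex.

\begin{lemma}\label{lem:rec}
Let $\tau=(p,q,s)$ be admissible, with $m\geq4$ and $p\geq1$. For all $g\geq 0$,
\begin{equation}\label{eq:rec}
X_{p,q,s}^{\,g\gamma}\;\approx\;\cF_{m-1}^{\,g\gamma}\;\vee\;(p+s-2)\,X_{p-1,q,s}^{\,(g+1)\gamma}\;\vee\;q\,X_{p-1,q-1,s+1}^{\,(g+1)\gamma}.
\end{equation}
The types that occur on the right with non-zero multiplicity are admissible.
\end{lemma}

\begin{proof}
The last claim is immediate. Number the parts so that part $m$ is positive, part $1$ is positive or mixed, and parts $2$ and $3$ are each negative or mixed. This is possible by admissibility: take part $1$ positive if $p\geq2$, and mixed if $p=1$. Put
$$ Q\;=\;-(\lambda_2\ell_2+\cdots+\lambda_{m-1}\ell_{m-1}). $$
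Let $Y\subset\cF_{m-1}\times\R^{m-2}$ be the open set of all $(\ell_1,\ldots,\ell_{m-1},\lambda_2,\ldots,\lambda_{m-1})$ that obey the sign rules and the following condition:
$$ Q\cdot\ell_1>0\ \text{ if part $1$ is mixed},\qquad Q\text{ is future timelike if part $1$ is positive}. $$
The fibers of $Y\to\cF_{m-1}$ are convex. For $2\leq j\leq m-1$, let $\Pi_j$ be the plane spanned by $\ell_1$ and $\ell_j$, and let $D_j\subset Y$ be the closed set where $Q\in\Pi_j$. Any three pairwise non-proportional null vectors are linearly independent. So two of these planes meet only in $\R\ell_1$, and the $D_j$ are disjoint. Let $D$ be their union.

\smallskip\noindent{\em Step 1: $X_\tau\cong(Y\setminus D)\times\R_{>0}$.}
On $X_\tau$ we have $Q=\lambda_1\ell_1+\lambda_m\ell_m$, so the condition on $Q$ holds. The vectors $\ell_1,\ldots,\ell_{m-1}$ span, because $\lambda_m\neq0$. Conversely, at a point of $Y$ we use the familiar decomposition of a momentum along a null reference vector. The unique number $\lambda_1$ for which $Q-\lambda_1\ell_1$ is null is
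$$ \lambda_1\;=\;\frac{Q\cdot Q}{2\,Q\cdot\ell_1}. $$
It obeys its sign rule. The null vector $Q-\lambda_1\ell_1$ has positive inner product with $\ell_1$, so it points to the future and is not proportional to $\ell_1$. It is proportional to $\ell_j$ exactly on $D_j$, since $\Pi_j$ has only two null lines. Any choice of $\lambda_m>0$ now determines $\ell_m$.

\smallskip\noindent{\em Step 2: The map $Y\to\cF_{m-1}$ has a section that avoids $D$.}
For $\varepsilon>0$, the vector $\ell_2+\varepsilon\ell_3$ is future timelike and is not in $\Pi_2$. For small $\varepsilon$ it is in no other $\Pi_j$, because $\ell_2$ is not. Put $\lambda_2=-1$, $\lambda_3=-\varepsilon$, and $\lambda_a=\pm\delta$ for $4\leq a\leq m-1$, with signs that obey the rules. For all small $\delta>0$ this is a point of $Y\setminus D$. The required bounds are locally uniform on $\cF_{m-1}$. Using a partition of unity, we can choose first $\varepsilon$ and then $\delta$ as continuous positive functions.

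By convexity, $Y$ deformation retracts onto this section. Hence $Y\simeq\cF_{m-1}$, and the identity of $Y$ is homotopic to a map into $Y\setminus D$.

\smallskip\noindent{\em Step 3: The sets $D_j$.}
The set $D_j$ is the zero locus of the section $Q$ of the bundle $V/\Pi_j$. Since $\ell_1,\ldots,\ell_{m-1}$ span, varying the $\lambda_a$ shows that this section is transverse to zero. Thus $D_j$ is a submanifold, and its normal bundle is stably $V-2=\gamma+1$.

On $D_j$ we have $Q=\lambda_1\ell_1+\kappa\ell_j$ with $\kappa>0$. Replacing $\lambda_j$ by $\lambda_j'=\lambda_j+\kappa$ gives a point of $X_{\tau_j}$. Here $\tau_j=(p-1,q,s)$ for the $p+s-2$ indices $j$ that are positive or mixed. For the $q$ negative indices, part $j$ becomes mixed, and $\tau_j=(p-1,q-1,s+1)$. The fiber of $D_j\to X_{\tau_j}$ is the set of allowed $\kappa$. It is $(0,\lambda_j')$ if $j$ is positive, $(0,\infty)$ if $j$ is mixed, and $(\max(0,\lambda_j'),\infty)$ if $j$ is negative. Therefore $D_j\cong X_{\tau_j}\times\R$.

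\smallskip
All maps above are induced by $L$-equivariant maps of tuples, so they respect $V$. Now (\ref{eq:rec}) follows from Lemma \ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}]
Apply (\ref{eq:rec}) repeatedly, with the two signs exchanged once $p=0$. This produces a rooted tree of admissible types. A node at depth $i$ has $m-i$ parts. It is a {\em mixed leaf} if all its parts are mixed. It is an {\em empty leaf} if it has three parts, not all mixed. Its space is then empty, since $\ell_1,\ell_2,\ell_3$ are independent. Every other node is {\em inner}, and has $m-i-2$ children.

Give an inner node at depth $i$ the weight $t^iB_{m-i-1}(t)$, and a leaf at depth $i$ the weight $t^iB_{m-i}(t)$. The identity $B_e=B_{e-1}+(e-2)\,tB_{e-1}$ shows that all weights add up to $B_m(t)$. An inner node contributes the summand $\cF_{m-i-1}^{\,i\gamma}$. By Theorem \ref{thm:free}, this is a wedge of spaces $G_{m-4-j}^{\,j\gamma}$, with multiplicity the coefficient of $t^j$ in its weight. A mixed leaf contributes $\cF_{m-i}^{\,i\gamma}$, and its weight counts the spaces $G_{m-3-j}^{\,j\gamma}$ in the same way. An empty leaf has weight $t^{m-3}$, and it may be counted as the empty Grassmannian $G_{-1}$.

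It remains to count leaves. A path to the type $(0,0,e)$ begins with $p$ steps that remove positive parts. Exactly $i=e-s$ of these use the last term of (\ref{eq:rec}), and their multiplicities have product $q!/(q-i)!$. The others lower $p+s$ down to $e$, and their multiplicities have product $(p+s-2)!/(e-2)!$. The path ends with $q-i$ steps that lower $q+s$ down to $e$. So the number of mixed leaves with $e\geq3$ parts is
$$ \binom pi\,\frac{q!}{(q-i)!}\cdot\frac{(p+s-2)!}{(e-2)!}\cdot\frac{(q+s-2)!}{(e-2)!}\;=\;a_e. $$
This proves (\ref{eq:main}) and $0\leq\beta_j\leq b_j$. An empty leaf has type $(1,0,2)$, $(0,1,2)$ or $(1,1,1)$. The branching rule, applied formally once more, gives each of these a single child, of type $(0,0,2)$. Hence there are $a_2$ empty leaves. The weights of inner nodes have degree $m-4$, so $b_{m-3}=\beta_{m-3}+a_2$.
\end{proof}

\begin{example}
Let all parts be singletons, with no loops, so the label describes a process $p\to q$. Theorem \ref{thm:massless} gives these mod $2$ Poincar\'e polynomials. Blank entries are empty strata.
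$$ \begin{array}{c|cccc}
 & r=3 & r=4 & r=5 & r=6\\ \hline
2\to2 & 1 & & & \\
2\to3 & 6 & 1 & & \\
2\to4 & 36 & 1+10t & 1 & \\
3\to3 & 42 & 1+10t & 1 & \\
2\to5 & 240 & 1+15t+86t^2 & 1+t+15t^2 & 1\\
3\to4 & 288 & 1+15t+86t^2 & 1+t+15t^2 & 1
\end{array} $$
The column $r=3$ equals $((n-1)!-p!\,q!)/2$. This is the number of dihedral orderings in which the incoming particles are not consecutive. It agrees with the criterion of Mizera and Pasterski \cite{MP} that no celestial circle may separate incoming from outgoing particles.
\end{example}

\section{Massive Particles}\label{sec5}

Suppose now that at least one particle is massive. By (\ref{eq:norm}) we then have $h_+\geq1$. For a given label, the topology depends on the values of the masses only through the comparison of $M_+$ with $M_-$.

\begin{theorem}\label{thm:massive}
Let $h\geq1$ and $r\geq2$, and assume condition (a) of Theorem \ref{thm:class}.
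\begin{enumerate}
\item If $m_-\geq1$, then $\cC^\mu_{P,\sigma,r}\simeq\cF_{m,h-1}$.
\item If $m_-=0$ and $m\geq1$, then, with $g=h_--1$,
$$ \bigl(\cC^\mu_{P,\sigma,r}\bigr)_+\;\approx\;(\cF_{m,h-1})_+\;\vee\;\Sigma^{(c-1)g-1}\,\cF_{m,h_+}^{\,g\gamma}. $$
\item If $m=0$, put $W_\pm=\R^{h_\pm-1}$. Then $\cC^\mu_{P,\sigma,r}$ is homotopy equivalent to the complement in $\Gr(d,W_+\oplus W_-)$ of $\Gr(d,W_+)$ when $M_+>M_-$, and of $\Gr(d,W_+)\sqcup\Gr(d,W_-)$ when $M_+=M_-$.
\end{enumerate}
\end{theorem}

In the first two cases, Theorem \ref{thm:free} turns the answer into a wedge of Thom spaces over Grassmannians.

\begin{proof}
The sum $K$ of the momenta of sign $+$ is timelike. We pass to its rest frame, which leaves the group $\OO(d)$. For the non-loops we write
$$ p^{(i)}=\sigma_i\Bigl(\sqrt{\mu_i^2+|y_i|^2},\;y_i\Bigr),\qquad y_\pm=(y_i)_{\sigma_i=\pm},\qquad E_\pm(y_\pm)=\sum_{\sigma_i=\pm}\sqrt{\mu_i^2+|y_i|^2}. $$
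Modulo $\OO(d)$, the stratum is described by three conditions:
\begin{enumerate}
\item[(i)] the $y_i$ span $\R^d$, and the massless ones are non-zero, with equal directions exactly within the parts of $P$;
\item[(ii)] the entries of $y_+$ add up to zero, and so do those of $y_-$;
\item[(iii)] $E_+(y_+)=E_-(y_-)$.
\end{enumerate}
We remove (iii) by radial scaling, as is customary for phase space \cite{CHLV,KSE}. Note that $E_\pm\geq M_\pm$, with equality only for $y_\pm=0$. Hence (i) and (iii) imply
\begin{equation}\label{eq:nonzero}
y_-\neq0,\qquad\text{and also}\quad y_+\neq0\ \text{ if }\ M_+=M_-.
\end{equation}
Conversely, assume (\ref{eq:nonzero}). Then $E_+(y_+)>M_-$, and $t\mapsto E_-(ty_-)$ increases strictly from $M_-$ to $\infty$. So a unique positive multiple of $y_-$ satisfies (iii). Scaling $y_-$ preserves (i) and (ii). Let $Y$ be the space defined by (i) and (ii), modulo $\OO(d)$. We have shown that its open subset (\ref{eq:nonzero}) is homeomorphic to $\cC^\mu_{P,\sigma,r}\times\R_{>0}$.

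Suppose first that $h_-=0$. Then $M_+>M_-$, and $m_-\geq2$ by (a), so (\ref{eq:nonzero}) holds on all of $Y$. Use the first equation in (ii) to eliminate one massive $y_i$. What remains is an on-shell tuple of the other particles, written in the frame where the total momentum of sign $-$ is at rest. Since $m_-\geq2$, that total is timelike for every tuple with this label, so such a frame always exists. The total lies in the span of the remaining momenta. Hence these span $\R^{1+d}$ if and only if their spatial parts span $\R^d$. Thus $Y$ is the stratum without momentum conservation for the other particles, and $Y\simeq\cF_{m,h-1}$.

Now let $h_-\geq1$. Use (ii) to eliminate one massive $y_i$ of each sign. The other massive particles give free tuples $w_\pm\in(\R^d)^{h_\pm-1}$, which must span $\R^d$ together with the massless $y_i$. Up to a Euclidean factor, this is the description of $\cF_{m,h-1}$ in the rest frame of $u_1$. So again $Y\simeq\cF_{m,h-1}$. The condition $y_\pm\neq0$ is automatic if $m_\pm\geq1$, and it means $w_\pm\neq0$ if $m_\pm=0$. In view of (\ref{eq:norm}), this finishes case 1.

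In case 2 we must remove $D=\{w_-=0\}\simeq\cF_{m,h_+}$. Its normal bundle is stably $g(V-1)=g\gamma+(c-1)g$, and $g\geq1$ by (a). Let $x\in\R^d$ be the unit direction of the first part. Adding $t(1+|w_-|)\,x$ to the first entry of $w_-$, for $0\leq t\leq1$, preserves the span and deforms $Y$ into $Y\setminus D$. Lemma \ref{lem:split} gives the claim.

In case 3, take the row space of the $d\times(h-2)$ matrix $(w_+,w_-)$. This makes $Y$ a fiber bundle over $\Gr(d,W_+\oplus W_-)$ with contractible fibers. The locus $w_\mp=0$ is the preimage of $\Gr(d,W_\pm)$.
\end{proof}

We can now complete the proof of Theorem \ref{thm:class}, and count connected components.

\begin{corollary}\label{cor:comp}
If (a), (b), (c) hold, then $\cC^\mu_{P,\sigma,r}$ is non-empty. It is connected if $r\geq4$, or if $r=3$ and $m\leq2$. For $r=3$ and $m\geq3$, it has $(m-1)!/2$ components if $h\geq1$, and it has $(m-1)!/2-a_2$ components if $h=0$.
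\end{corollary}

\begin{proof}
Condition (c) says that $r\geq c$. Let $h=0$. If all parts are mixed, then the stratum is homotopy equivalent to $\cF_m$, which is non-empty by (b). Otherwise $m\geq3$ by (a), and $3\leq r<m$. Then $\beta_0=0$, so (\ref{eq:main}) contains the non-empty Grassmannian $G_{m-4}$. Let $h\geq1$. By (b), the space $\cF_{m,h-1}$ is non-empty. This settles cases 1 and 2 of Theorem \ref{thm:massive}. In case 3 we have $d\leq h-2$, and the removed Grassmannians have positive codimension by (a).

To count components we compute $H_0$. In (\ref{eq:main}), and in (\ref{eq:free}) with $g=0$, the summands of index $j$ have no homology below degree $jk$. If $k\geq1$, only the single connected Grassmannian with $j=0$ contributes. If $k=0$, every non-empty Grassmannian is a point. For $m\geq 3$, their number is $B_m(1)=(m-1)!/2$ in (\ref{eq:free}), and it is $B_m(1)-a_2$ in (\ref{eq:main}). Finally, for $r\geq3$ the loci removed from $Y$ in cases 2 and 3 of Theorem \ref{thm:massive} have codimension at least $d\geq2$, so they do not affect the count.
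\end{proof}

\begin{example}
Let $n=4$ and $0<\mu_1=\mu_2<\mu_3=\mu_4$, as in \cite[Section 6]{CFS}. Condition (a) leaves the three channels with $h_+=h_-=2$. Each stratum of rank $3$ is contractible, since $\Gr(2,2)$ is a point. In rank $2$ we obtain the circle $\Gr(1,2)$ with one point removed for the annihilation channel, and with two points removed for each elastic channel. This accounts for the one, respectively two, boundary arcs found there.
\end{example}

\section{Phase Space}\label{sec6}

The momenta in an experiment need not span spacetime. The physical space is therefore the union $\cC^0_{P,\sigma,\leq r}$ of the strata of all ranks up to $r$. Here we return to $\mu=0$. If all parts are mixed, then scaling $\lambda$ to zero reduces its topology to \cite[Theorem 4.5]{CFS}. We treat all other cases.

Let $K_{j,k}$ be the one-point compactification of $(\R^k)^j/\OO(k)$, which is the cone of positive semidefinite $j\times j$ matrices of rank at most $k$. It is $\Sph^0$ if $jk=0$. Otherwise it is the suspension of Kendall's space of unoriented shapes, whose rational cohomology is known; see \cite{KBCL} and \cite[Theorem F]{BS}.

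\begin{theorem}\label{thm:union}
Let $r\geq4$ and $k=r-3$. Suppose that $(P,\sigma)$ has admissible type with $m\geq4$ parts, not all mixed. Then
$$ \bigl(\cC^0_{P,\sigma,\leq r}\bigr)_+\;\approx\;\bigvee_{j=0}^{m-4}b_j\,K_{j,k}\;\;\vee\;\;\bigvee_{j=1}^{m-4}\beta_j\,\Sigma^{m-4}K_{j-1,k-1}\;\;\vee\;\;\beta_{m-3}\,K_{m-4,k}. $$
\end{theorem}

\begin{proof}
We repeat Sections \ref{sec3} and \ref{sec4} without the spanning condition. Since $L$ no longer acts freely, we work with the $L$-spaces of tuples. Now $Y^{gV}$ denotes the orbit space of the Thom space of $Y\times(\R^{1+d})^g$, formed with an invariant metric, and $Y^{g\gamma}=\Sigma^{-3g}Y^{gV}$. Each step takes place among tuples in which three specified null rays are distinct. Fixing these rays leaves the compact group $\OO(k)$. Hence the orbit spaces are the corresponding sets of Gram matrices, and invariant metrics, tubular neighborhoods and partitions of unity exist. All our deformations are equivariant, and Lemma \ref{lem:split} remains valid.

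For an invariant open set $U\subset Y$, let $(Y,U)^\xi$ be the cofiber of $U^\xi\to Y^\xi$. If $D$ is merely closed and invariant, then the proof of Lemma \ref{lem:split} still gives a splitting, with second summand $\Sigma^{-1}(Y,Y\setminus D)^\xi$. By excision, this summand is a wedge over disjoint closed pieces of $D$.

Theorem \ref{thm:free} holds for $m\geq3$ with each $G_N^{j\gamma}$ replaced by $K_{j,k}$, because the base case $(\R^k)^h$ is now equivariantly contractible. In Lemma \ref{lem:rec}, the spanning condition was needed only for the transversality in Step 3. This survives if $\tau_j$ is not all mixed. Indeed, at a point of $D_j$, the relation among $\ell_1,\ldots,\ell_{m-1}$ is then non-trivial, so it has at least four terms. Hence $\lambda_a,\lambda_b\neq0$ for two indices $a,b\notin\{1,j\}$. Moving $\ell_a$ and $\ell_b$ on the light cone fixes $\Pi_j$, and it moves $Q$ in all directions of $\ell_a^\perp+\ell_b^\perp=\R^{1+d}$.

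We can therefore use the same tree as before. Its inner nodes contribute $b_j-\beta_j$ copies of $K_{j,k}$ for each $j\leq m-4$, and its empty leaves contribute nothing. A mixed leaf with $e$ parts, at depth $i=m-e\geq1$, contributes $\Sigma^{-1}(Y,Y\setminus D_j)^{(i-1)\gamma}$, where $Y$ belongs to its parent. We must compute this summand.

In $Y$, all parts other than $j$ are mixed. So the inequalities that define $Y$ are continuous upper bounds on $\lambda_j$, while membership in $D_j$ does not depend on $\lambda_j$. We may thus discard $\lambda_j$. Renumber so that $j=2$, use the coordinates (\ref{eq:coords}), and absorb the scales of the $\ell_a$ into the $\lambda_a$. Then $D_j$ is given by
$$ \lambda_3+\sum_{a=4}^e\lambda_at_a=0\qquad\text{and}\qquad\sum_{a=4}^e\lambda_av_a=0. $$
The first expression can replace $\lambda_3$ as a coordinate. It gives a factor $(\R,\R\setminus\{0\})$, which cancels the desuspension.

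To handle the second equation, let $A_{e,h}$ be the space of points $z_4,\ldots,z_e$ with $z_2,\ldots,z_e$ distinct, vectors $w_1,\ldots,w_h\in\R^k$, and real numbers $\lambda_4,\ldots,\lambda_e,\kappa_1,\ldots,\kappa_h$. Let $U_{e,h}$ be the open subset where $\sum\lambda_av_a+\sum\kappa_aw_a\neq0$, and put $R^g_{e,h}=(A_{e,h},U_{e,h})^{g\gamma}$. Our leaf contributes $R^{i-1}_{e,0}$. The proof of (\ref{eq:recfree}) applies to these pairs: its cofiber sequence is natural for open inclusions, and sliding $t_e$ preserves the open subset. On the locus $z_e=z_a$, the coefficient $\lambda_e$ is absorbed into $\lambda_a$ if $a\geq4$, and it drops out if $a=2,3$. Therefore
\begin{equation}\label{eq:recR}
R^g_{e,h}\;\approx\;R^g_{e-1,h+1}\;\vee\;(e-2)\,R^{g+1}_{e-1,h}\qquad\text{for } e\geq4.
\end{equation}

The space $A_{3,h}$ is equivariantly contractible, and $U_{3,0}$ is empty. Hence $R^g_{3,0}=K_{g,k}$. For $h\geq1$, the map $(w,\kappa)\mapsto(\kappa,\sum\kappa_aw_a)$ makes $U_{3,h}$ an affine bundle over $(\R^h\setminus\{0\})\times(\R^k\setminus\{0\})$. So $U_{3,h}\simeq\Sph^{h-1}\times\Sph^{k-1}$, where $\OO(k)$ acts on the second factor, with stabilizer $\OO(k-1)$. Put $J=(\Sph^{k-1})^{g\gamma}=\Sigma^gK_{g,k-1}$. Then $U_{3,h}^{g\gamma}\approx J\vee\Sigma^{h-1}J$, and its map to $K_{g,k}$ factors through the projection onto $J$. The cofiber of $J\to K_{g,k}$ is $K_{g+1,k}$. We conclude that
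$$ R^g_{3,h}\;\approx\;K_{g+1,k}\;\vee\;\Sigma^{g+h}K_{g,k-1}\qquad\text{for } h\geq1. $$
By (\ref{eq:recR}) and (\ref{eq:beta}), the mixed leaves together contribute $\beta_j$ copies of $R^{j-1}_{3,\,m-3-j}$ for $1\leq j\leq m-3$, and $\beta_0=0$. Adding the inner nodes gives the formula.
\end{proof}

In four dimensions it is natural to distinguish a process from its mirror image. Let $\Phi_{P,\sigma}$ be the space of massless momentum-conserving tuples in $\R^{1+3}$ with partition $P$ and signs $\sigma$, modulo the identity component of the Lorentz group.

\begin{corollary}\label{cor:four}
For $(P,\sigma)$ as in Theorem \ref{thm:union}, the space $\Phi_{P,\sigma}$ is stably a wedge of spheres. Its Poincar\'e polynomial is
$$ B_m(t)\;-\;(m-2)!\,t^{m-3}\;+\;(m-3)!\,(m_+-2)(m_--2)\,t^{m-4}. $$
\end{corollary}

\begin{proof}
Run the previous proof with $k=1$ and with the identity component in place of $L$. This group acts simply transitively on triples of distinct null rays, so the quotient by $\OO(1)$ is omitted. Thus $K_{j,1}$ becomes $\Sph^j$, and $J$ becomes $\Sph^g\vee\Sph^g$. We obtain $b_j$ spheres of each dimension $j\leq m-4$. These give the first two terms, as $b_{m-3}=(m-2)!$. The number of additional spheres, all of dimension $m-4$, is
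$$ 2\sum_{j\leq m-4}\beta_j+\beta_{m-3}\;=\;\sum_{e\geq3}a_e\bigl((e-1)!-(e-2)!\bigr)\;=\;\sum_{e\geq3}a_e\,N(0,0,e), $$
where $N(p,q,s)=(p+q+s-3)!\,(p+s-2)(q+s-2)$. This function is symmetric in $p$ and $q$, it vanishes on the empty leaves, and it satisfies
$$ N(p,q,s)\;=\;(p+s-2)\,N(p-1,q,s)\,+\,q\,N(p-1,q-1,s+1). $$
Its sum over the leaves is therefore its value at the root.
\end{proof}

\begin{example}
For $2\to n-2$ scattering, the Poincar\'e polynomial is that of $M_{0,n}(\CC)$ with its leading term deleted. For $n=5$ we get $1+5t$. This fits the table in Section \ref{sec4}: two copies of the rank $4$ stratum are glued along the six components of the rank $3$ stratum. For $n=6$, the channel $2\to4$ gives $1+9t+26t^2$, while $3\to3$ gives $1+9t+32t^2$. So two channels of one process need not be homotopy equivalent.
\end{example}

We close with two questions that our results leave open. Stable splittings do not determine cup products or fundamental groups, and it would be interesting to compare these for $\Phi_{P,\sigma}$ and $M_{0,m}(\CC)$. One could also refine the massive strata by the threshold loci $s_{ij}=\pm\mu_i\mu_j$, which the signs of the entries do not detect, and ask how the topology then varies with the masses.

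\end{document}
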